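\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\val}{\mathit{val}}
\newcommand{\exc}{\mathit{exc}}
\newcommand{\clip}{\mathit{clip}}
\newcommand{\code}{\mathit{code}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\col}{\mathit{col}}
\newcommand{\dump}{\mathit{dump}}
\renewcommand{\S}{\mathcal{S}}

\begin{document}

\title{Non-Integral Flow Games Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow game is played on a network in which some vertices belong to an authority and the others to a hostile environment. The authority fixes, for each of its vertices, how incoming flow is split among the outgoing edges. The value of the game is the amount of flow that it can force into the target. Kupferman, Vardi, and Vardi showed that solving acyclic flow games with integral flows is $\Sigma_2^P$-complete, and that the authority can do better when flow is divisible. Whether the value can then be computed has remained open.

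We show that it cannot, and we determine the exact degree of the problem. Deciding whether the value reaches a given threshold is $\Sigma^2_1$-complete, and so lies beyond the entire analytical hierarchy. This holds for acyclic networks with integral capacities in which the authority owns five vertices and the value is promised to be $0$ or $1$. In particular, the value cannot be approximated, and there is a finite network whose value is $1$ if the continuum hypothesis holds and is $0$ if it fails.

Undecidability does not depend on exotic strategies. Already with two vertices for the authority, it holds for every class of strategies that includes the continuous piecewise-affine ones. With one vertex, the value is rational and computable. Our proofs build on the idea, taken from Flow Logic, of letting flow values carry the assignment to a logical formula.
\end{abstract}

\maketitle

\section{Introduction}

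A \emph{flow network} transports a commodity from a source to a target along edges of limited capacity. In the classical \emph{maximum-flow problem}, one planner directs the flow at every vertex. The problem is solvable in polynomial time, and with integral capacities it makes no difference whether the commodity is divisible~\cite{FF56,AMO93}.

Often the planner controls only part of the network. Drivers choose their own way at most junctions, and a network operator programs only some of the routers. \emph{Flow games}, introduced by Kupferman, Vardi, and Vardi~\cite{KVV17}, model such settings. The vertices are divided between Player~0, the authority, and Player~1, the environment. Player~0 commits to a \emph{policy} for each of its vertices, namely a function that maps the amount of incoming flow to a distribution of this amount over the outgoing edges. Player~1 then directs the flow in the other vertices. Flow is lost when a vertex receives more than it can forward. The \emph{value} of the game is the amount that Player~0 can force into the target.

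For integral flows in acyclic networks, the problem is $\Sigma_2^P$-complete~\cite{KVV17}. The upper bound uses the fact that an integral policy is a finite table. The same paper shows that, unlike in the classical problem, non-integral strategies are stronger than integral ones. A non-integral policy is a function on the reals, and the problem of solving non-integral flow games was left open. To the best of our knowledge, neither an algorithm nor a proof of undecidability has been given since.

We settle this problem. Our starting point is the \emph{Flow Logic} of Kupferman and Vardi~\cite{KV19}, in which flows are objects of quantification and formulas constrain the amount of flow in vertices. Its lower bounds rest on the observation that flow values can carry an assignment. A fixed amount is divided between a vertex for a variable and a vertex for its negation, and conservation of flow keeps the two consistent. We use the same encoding for real-valued variables. A flow game has no formula that could constrain the assignment, so we build the formula into the capacities and let Player~1 check it. Since policies are functions of flow values, asking for a strategy then amounts to quantifying over real functions.

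Our results are as follows, and all of them concern acyclic networks with integral capacities.
(1)~Every positive Boolean combination of non-strict linear inequalities on the inputs and outputs of a team of agents can be enforced by a flow game, with one vertex of Player~0 for each agent (Theorem~\ref{compile}).
(2)~In these games, two more vertices turn an arbitrarily small loss into a loss of the entire value (Theorem~\ref{amplify}).
(3)~Solving non-integral flow games is $\Sigma^2_1$-complete, even when Player~0 has five vertices and the value is promised to be $0$ or $1$ (Theorem~\ref{main}). Hence, the value cannot be approximated, and the value of a specific finite game is independent of ZFC (Corollaries~\ref{approx} and~\ref{ch}).
(4)~With two vertices for Player~0, the problem is undecidable for every class of strategies that includes the continuous piecewise-affine ones (Corollary~\ref{classes}). Two is optimal, as games with one such vertex can be solved (Theorem~\ref{one}).

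\subsection*{Related work}
Three lines of work are relevant: flows in logic and in games, decision making under partial information, and undecidability and independence in other finite models.

The closest works are~\cite{KVV17}, which is the source of the model and the question, and~\cite{KV19}, which is the source of the encoding. Flow Logic has quantifiers over non-integral flows, and its model-checking problem is nevertheless in PSPACE. There, a quantifier picks a single flow, which is a finite vector. A strategy has to respond to a continuum of flows, and each of its policies sees only one number. Variants of flow games include games with many players~\cite{GKV18}, games in which all vertices are hostile~\cite{KV18}, and games on labeled networks~\cite{AK24}.

Agents with incomparable information are a familiar cause of hardness, for example in distributed synthesis~\cite{PR90} and in decentralized control~\cite{PT86}. In logic they appear as Henkin quantifiers, which have the power of existential second-order quantification~\cite{End70,KL79}. The normal form in Lemma~\ref{normal} is in this tradition, and it uses Lebesgue's space-filling curve~\cite{Sag94}. Lemma~\ref{three} adapts the simulation of an oracle by two provers~\cite{FRS94}. The proof of Theorem~\ref{amplify} is a chain argument of the kind used in impossibility proofs for consensus~\cite{FLP85,Lam12}. Our contribution is to show that all this can be carried out in a single pass through a network whose only constraints are capacities and whose only payoff is the flow into the target.

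Finally, network coding is undecidable~\cite{Li23}, and the learnability of a certain infinite class of sets is independent of ZFC~\cite{BHMSY19}. In network coding, the vertices process messages from several sources and the targets have to decode them. In a flow game there is a single commodity and nothing to decode.

\section{Non-Integral Flow Games}\label{defs}

A \emph{flow game} is a tuple $G=\zug{V_0,V_1,E,c,s,t}$. Its vertex set $V$ is the disjoint union of $V_0$, $V_1$, $\{s\}$, and $\{t\}$, where $V_i$ holds the vertices of Player~$i$, the vertex $s$ is the source, and $t$ is the target. The edge set $E\subseteq V\times V$ is acyclic, no edge enters $s$ or leaves $t$, and $c:E\rightarrow\N$ gives the capacities. We write $E_u$ for the set of edges that leave $u$, and $c(u)$ for their total capacity. We call $c(s)$ the \emph{supply} of $G$.

A \emph{split} of an amount $x\geq 0$ at a vertex $u$ is a real vector $(x_e)_{e\in E_u}$ with $0\leq x_e\leq c(e)$ and $\sum_{e\in E_u}x_e=\min\{x,c(u)\}$. For $f:E\rightarrow\R_{\geq 0}$, let $f(u)$ be the sum of $f$ over the edges that enter $u$. The function $f$ is a \emph{flow} if it saturates the edges that leave $s$ and, for every $u\in V_0\cup V_1$, its restriction to $E_u$ is a split of $f(u)$. The \emph{loss} at $u$ is $\max\{0,f(u)-c(u)\}$, and $f(t)$ equals the supply minus the sum of the losses. As $E$ is acyclic, no vertex receives more than the supply.

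A \emph{policy} for $u$ maps every $x\geq 0$ to a split of $x$ at $u$. A \emph{strategy} $\alpha$ of Player~0 consists of a policy for each vertex in $V_0$. A flow $f$ is an \emph{$\alpha$-flow} if at each $u\in V_0$ it uses the split that $\alpha$ assigns to $f(u)$. One obtains the $\alpha$-flows by going over the vertices in topological order and choosing arbitrary splits in $V_1$. Thus, they are exactly the outcomes of $\alpha$ against the strategies of Player~1. We define
\[
\val(G,\alpha)=\inf\{f(t): f\mbox{ is an $\alpha$-flow}\}
\qquad\mbox{and}\qquad
\val(G)=\sup_\alpha \val(G,\alpha).
\]
The strategy $\alpha$ \emph{guarantees} $\gamma$ if $\val(G,\alpha)\geq\gamma$, and it is \emph{lossless} if it guarantees $c(s)$. Given $G$ and a rational $\gamma$, the \emph{value problem} asks whether $\val(G)\geq\gamma$, and the \emph{strategy problem} asks whether some strategy guarantees $\gamma$. We work in ZFC.

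A function of one real variable is \emph{simple} if its domain can be partitioned into finitely many intervals with rational or infinite endpoints, on each of which it is affine with rational coefficients. A strategy is simple, or continuous, if all its policies are.

\begin{exa}
Let $V_0=\{u\}$. The source sends two units to $u$, which has edges to $p_1,\ldots,p_4$. For all $i<j$, a vertex $w_{ij}$ has edges from $p_i$ and $p_j$, and an edge to $t$. All edges except for $\zug{s,u}$ have capacity $1$. If $u$ splits its flow integrally, then some $p_i$ and $p_j$ get one unit each. Player~1 directs both units to $w_{ij}$, and one of them is lost. Sending $\frac12$ along each edge is lossless. Note that $w_{ij}$ lets Player~1 check the inequality $f(p_i)+f(p_j)\leq 1$.
\qed
\end{exa}

\section{Properties of Non-Integral Flow Games}\label{props}

\subsection{Expressing specifications by capacities}

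A \emph{positive formula} is built, using $\wedge$ and $\vee$, from inequalities $\ell\leq 0$, where $\ell$ is an affine expression with rational coefficients. We use $\geq$ and $=$ as abbreviations.

A \emph{specification} $\S$ has agents $1,\ldots,n$. Agent $i$ has an \emph{input variable} $x_i$ and a finite set $Y_i$ of \emph{output variables}. The sets $Z_i=\{x_i\}\cup Y_i$ are pairwise disjoint, and $Z$ is their union. Each agent $i$ is either \emph{free}, or is \emph{fed} by a variable $z_i\in Y_j$ of some agent $j<i$, called its \emph{parent}. In addition, $\S$ has a positive formula $\Phi$ over $Z$.

An \emph{implementation} consists of functions $F_i:[0,1]\rightarrow[0,1]^{Y_i}$. A \emph{run} of it is an assignment $\nu:Z\rightarrow[0,1]$ such that $\nu$ agrees with $F_i(\nu(x_i))$ on $Y_i$ for all $i$, and $\nu(x_i)=\nu(z_i)$ for all fed agents $i$. Thus, there is one run for each choice of inputs to the free agents. The implementation \emph{realizes} $\S$ if all its runs satisfy $\Phi$.

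\begin{exa}
Consider two free agents with outputs $y_1$ and $y_2$. The condition $|y_1-y_2|\leq|x_1-x_2|$ can be written as a positive formula. It is realized exactly when $F_1$ and $F_2$ are the same $1$-Lipschitz function.
\qed
\end{exa}

We say that a game is \emph{forgiving} if for every strategy $\alpha$, some $\alpha$-flow has no loss.

\begin{thm}\label{compile}
Given a specification $\S$ with $n$ agents, we can construct a forgiving game $G_\S$ with $|V_0|=n$ and supply at least $4$, such that the following hold.
\begin{enumerate}
\item $\S$ is realizable iff Player~0 has a lossless strategy in $G_\S$.
\item If $\S$ is realized by continuous simple functions, then Player~0 has a lossless strategy that is continuous and simple.
\item If all agents are free and $\val(G_\S)=c(s)$, then Player~0 has a lossless strategy.
\end{enumerate}
\end{thm}

\begin{proof}
We first prepare the formula. Add to $\Phi$ the conjunct $x_i=z_i$ for every fed agent $i$. All runs satisfy these conjuncts, so the same implementations realize $\S$. Write $\Phi$ in conjunctive normal form, with integral coefficients. For a clause $\ell_1\leq 0\vee\cdots\vee\ell_k\leq 0$, let $\ell_{k+1}=0$ and $\lambda_j=\ell_j-\ell_{j+1}$, so that $\ell_j=\lambda_j+\cdots+\lambda_k$. A \emph{literal} is $z$ or $1-z$, for $z\in Z$. Using $-z=(1-z)-1$ and $1=z+(1-z)$, write each $\lambda_j$ as a sum of literals, possibly with repetitions, minus a constant $b_j\in\N$. Let $K\geq 3$ be such that in every clause, each literal occurs at most $K$ times in $\lambda_1,\ldots,\lambda_k$ together.

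\medskip\noindent{\bf The ports.}
We let $V_0=\{u_1,\ldots,u_n\}$, and all other internal vertices belong to Player~1. For every $z\in Z$ and $1\leq r\leq K$, there is a \emph{positive port} $p_{z,r}$ and a \emph{negative port} $\bar p_{z,r}$. Each input variable $x_i$ has one more pair of ports, $p_{x_i,0}$ and $\bar p_{x_i,0}$. The number of pairs is $\Gamma=K|Z|+n\geq 4$.

The \emph{feeder} of agent $i$ is $u_j$ if $j$ is the parent of $i$, and is a new vertex $q_i$ if $i$ is free. Let $d_i$ be the number of agents whose parent is $i$, and let $B_i=K|Z_i|+d_i$. We add an edge of capacity $B_i$ from $s$ to $u_i$, and the following edges of capacity $1$:
\begin{itemize}
\item from $s$ to $q_i$, for every free agent $i$;
\item from the feeder of $i$ to $u_i$ and to $\bar p_{x_i,0}$;
\item from $u_i$ to $p_{x_i,0}$, and to $p_{z,r}$ and $\bar p_{z,r}$ for all $z\in Z_i$ and $1\leq r\leq K$;
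\item from every port to $t$.
\end{itemize}
The supply is $\Gamma$. The vertex $u_i$ receives between $B_i$ and $B_i+1$ units, and $c(u_i)=2B_i+1$. A port receives at most one unit. Hence, no flow is lost at the vertices $q_i$, the vertices $u_i$, or the ports, and in every flow the ports receive exactly $\Gamma$ units in total.

\medskip\noindent{\bf The tests.}
A \emph{test} $T$ is a sequence $(A_1,b_1),\ldots,(A_k,b_k)$, where the $A_j$ are pairwise disjoint sets of ports and $b_j\in\N$. Let $c_j=b_1+\cdots+b_j$. We implement $T$ by new vertices $w_1,\ldots,w_k$. Every port in $A_j$ has an edge of capacity $1$ to $w_j$. For $j<k$, the vertex $w_j$ has an edge of capacity $c_j$ to $w_{j+1}$ and an edge of capacity $\Gamma$ to $t$. The only edge from $w_k$ goes to $t$ and has capacity $c_k$. Thus, among these vertices, only $w_k$ can lose flow.

For a flow $f$, let $f(A)=\sum_{p\in A}f(p)$, and define the \emph{excess} of $T$ by
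\[
\exc_T(f)=\min_{1\leq j\leq k}\ \sum_{h=j}^{k}\bigl(f(A_h)-b_h\bigr).
\]
Let $m_1=f(A_1)$ and $m_{j+1}=f(A_{j+1})+\min\{m_j,c_j\}$. By induction, $f(w_j)\leq m_j$. Equality holds if the ports of each $A_j$ send all their flow to $w_j$, and each $w_j$ sends as much as it can to $w_{j+1}$. Moreover,
\[
m_{j+1}-c_{j+1}=f(A_{j+1})-b_{j+1}+\min\{m_j-c_j,0\},
\]
and so $m_k-c_k=\exc_T(f)$. We conclude the following.
\begin{itemize}
\item[($*$)] The loss of $f$ at $w_k$ is at most $\max\{0,\exc_T(f)\}$. Player~1 can attain this loss by changing only its splits at the ports and inside the tests.
\end{itemize}
In particular, $\alpha$ is lossless iff all tests have excess at most $0$ in all $\alpha$-flows.

The game $G_\S$ has two kinds of tests. For every $z\in Z$, positive port $p$ of $z$, and negative port $\bar p$ of $z$, there is a \emph{copy test} $(\{p,\bar p\},1)$. For every clause, there is a \emph{clause test} $(A_1,b_1),\ldots,(A_k,b_k)$. Here, $A_j$ has a positive port of $z$ for each occurrence of the literal $z$ in $\lambda_j$, and a negative port of $z$ for each occurrence of $1-z$. By the choice of $K$, all these ports can be taken distinct. The game is forgiving, as Player~1 may send the flow from all ports directly to $t$.

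We say that a flow $f$ \emph{represents} $\nu:Z\rightarrow[0,1]$ if all positive ports of each $z$ receive $\nu(z)$ and all its negative ports receive $1-\nu(z)$. In this case the copy tests have excess $0$, and the test of a clause has excess $\min_j\ell_j(\nu)$. So, all tests have excess at most $0$ iff $\nu$ satisfies $\Phi$.

\medskip\noindent{\bf From implementations to strategies.}
Assume that $F_1,\ldots,F_n$ realize $\S$. When $u_i$ receives $B_i+a$, for $a\in[0,1]$, it computes the assignment $\nu$ on $Z_i$ that gives $a$ to $x_i$ and $F_i(a)$ to $Y_i$. It sends $a$ to $p_{x_i,0}$. For $z\in Z_i$ and $1\leq r\leq K$, it sends $\nu(z)$ to $p_{z,r}$ and $1-\nu(z)$ to $\bar p_{z,r}$. For every agent $h$ whose parent is $i$, it sends $\nu(z_h)$ to $u_h$ and $1-\nu(z_h)$ to $\bar p_{x_h,0}$. These amounts sum to $B_i+a$. Since each $q_i$ divides exactly one unit between $u_i$ and $\bar p_{x_i,0}$, every flow that follows these policies represents a run. Hence, the strategy is lossless.

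Other amounts never reach $u_i$. We extend the policy to $[0,B_i]$ and $[B_i+1,2B_i+1]$ by linear interpolation, starting from the zero split and ending in the split that saturates all edges, and keep it constant afterwards. If the $F_i$ are continuous and simple, then so are the policies. This proves (2) and one direction of (1).

\medskip\noindent{\bf From strategies to implementations.}
Let $\alpha$ be lossless and let $f$ be an $\alpha$-flow. By the copy tests, each of the $\Gamma$ pairs of ports receives at most one unit. Together they receive $\Gamma$ units, so each pair receives exactly one. For two indices $r$ and $r'$ of ports of $z$, the copy tests now give $f(p_{z,r})\leq 1-f(\bar p_{z,r'})=f(p_{z,r'})$. Thus, $f$ represents an assignment $\nu$, and by the clause tests, $\nu$ satisfies $\Phi$.

Let $a_i$ be the amount that $u_i$ gets from its feeder. We claim that $a_i=\nu(x_i)$, and proceed by downward induction on $i$. Conservation of flow at $u_i$ gives
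\[
B_i+a_i=K|Z_i|+\nu(x_i)+\sum_{h\text{ with parent }i}\bigl(a_h+1-\nu(x_h)\bigr).
\]
By the induction hypothesis, the last sum is $d_i$, and the claim follows.

For $y\in Y_i$ and $a\in[0,1]$, define $F_i(a)(y)$ as the amount that $\alpha$ sends to $p_{y,1}$ when $u_i$ receives $B_i+a$. By the claim and the conjuncts $x_i=z_i$, the assignment $\nu$ is a run of $F_1,\ldots,F_n$. Player~1 may choose the values $a_i$ of the free agents arbitrarily, so every run is obtained in this way. Hence, $F_1,\ldots,F_n$ realize $\S$, which completes the proof of (1).

\medskip\noindent{\bf Free agents.}
For (3), view the set of strategies as the product, over all $i$ and all $x\geq 0$, of the set of splits of $x$ at $u_i$. By Tychonoff's theorem, it is compact. Fix a test $T$ and the amounts $a_1,\ldots,a_n$ that the $q_i$ send to the $u_i$. The excess of $T$ is then a continuous function of the $n$ splits that $\alpha$ assigns to $B_1+a_1,\ldots,B_n+a_n$. Therefore, for every $\varepsilon>0$, the set of strategies $\alpha$ for which all tests have excess at most $\varepsilon$ in all $\alpha$-flows is closed. By ($*$), it contains every strategy that guarantees $\Gamma-\varepsilon$, and so it is nonempty. These sets are nested, and a strategy in their intersection is lossless.
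\end{proof}

\subsection{Sensitivity to small losses}

An unrealizable specification need not cost Player~0 much flow. We now show how to make every loss fatal. Let Player~1 divide a known amount between two vertices of Player~0. Each of them can tell which share is larger, so they can agree on a bit. If the total may vary, however slightly, then they cannot.

\begin{thm}\label{amplify}
Given a forgiving game $G$ with supply $\Gamma\geq 4$, we can construct a game $\widehat G$, with two more vertices for Player~0, such that the following hold.
\begin{enumerate}
\item If Player~0 has a lossless strategy in $G$, then $\val(\widehat G)=1$ and some strategy guarantees $1$. If the former strategy is simple, then the latter can be taken simple.
\item Otherwise, $\val(\widehat G)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Rename the target of $G$ as $m$, and give it to Player~1. Add vertices $u$ and $v$ for Player~0, vertices $u_L,u_R,v_L,v_R,k_1,k_2,\col,\dump$ for Player~1, and a new target $t$. The new edges are as follows.
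\[
\begin{array}{l|l}
\mbox{edges} & \mbox{capacity}\\ \hline
\zug{s,u},\ \zug{s,v} & 2\\
\zug{m,u},\ \zug{m,v},\ \zug{u,u_R},\ \zug{v,v_L} & \Gamma\\
\zug{u,u_L},\ \zug{v,v_R} & \Gamma+2\\
\zug{u_L,\col},\ \zug{u_R,\col},\ \zug{v_L,\col},\ \zug{v_R,\col} & \Gamma+2\\
\zug{u_L,k_1},\ \zug{v_R,k_1},\ \zug{u_R,k_2},\ \zug{v_L,k_2} & 1\\
\zug{k_1,\col},\ \zug{k_2,\col},\ \zug{\col,t} & 1\\
\zug{\col,\dump} & \Gamma+3
\end{array}
\]
No edge leaves $\dump$. The supply is $\Gamma+4$, and clearly $\val(\widehat G)\leq 1$. Before reaching $\col$, flow can be lost only inside $G$ and at $k_1$ and $k_2$. Let $a$ and $b$ denote the amounts that $m$ sends to $u$ and $v$. Thus, $u$ receives $a+2$ and $v$ receives $b+2$.

For (1), Player~0 follows a lossless strategy in $G$, so $a+b=\Gamma$. The vertex $u$ sends all its flow to $u_L$ if $a\geq\Gamma/2$, and to $u_R$ otherwise. The vertex $v$ sends all its flow to $v_L$ if $b\leq\Gamma/2$, and to $v_R$ otherwise. The capacities permit this, since $\Gamma/2+2\leq\Gamma$. Both policies extend to simple policies on $\R_{\geq 0}$. The two vertices choose the same side, so each of $k_1$ and $k_2$ receives at most one unit. Hence, $\col$ receives $\Gamma+4$ units and has to saturate its edge to $t$.

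For (2), assume that $\val(\widehat G,\widehat\alpha)>0$. We show that the restriction $\alpha$ of $\widehat\alpha$ to $G$ is lossless. In every $\widehat\alpha$-flow, less than one unit is lost before $\col$, as otherwise Player~1 could direct all the flow in $\col$ to $\dump$. Let $D$ be the set of amounts that reach $m$ in $\alpha$-flows. Then $D\subseteq(\Gamma-1,\Gamma]$, and $\Gamma\in D$ since $G$ is forgiving.

For $a\in[0,\Gamma]$, let $U(a)$ be the set of sides $X\in\{L,R\}$ such that $u$, on receiving $a+2$, sends at least one unit to $u_X$. Define $W(b)$ for $v$ in the same way. Both sets are nonempty. Suppose that $a,b\geq 0$ and $a+b\in D$. Then Player~1 can arrange that $m$ sends $a$ to $u$ and $b$ to $v$. If $L\in U(a)$ and $R\in W(b)$, it can go on to send two units to $k_1$, where one is lost. Likewise, if $R\in U(a)$ and $L\in W(b)$, it can cause a loss of one unit at $k_2$. Neither is possible, and so
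\begin{equation}\label{agree}
U(a)=W(b),\mbox{ and this set is a singleton, whenever $a,b\geq 0$ and }a+b\in D.
\end{equation}
The edge $\zug{u,u_R}$ has capacity $\Gamma$, so $L\in U(a)$ for all $a\geq\Gamma-1$. Similarly, $R\in W(\Gamma)$. By~\eqref{agree}, we get $U(0)=\{R\}$.

Assume, towards a contradiction, that $\Gamma-\delta\in D$ for some $0<\delta<1$. For all $0\leq a\leq\Gamma-\delta$, two applications of~\eqref{agree} give
\[
U(a)=W(\Gamma-\delta-a)=U(a+\delta).
\]
Let $j$ be the largest integer with $j\delta\leq\Gamma$. Then $U(j\delta)=U(0)=\{R\}$. But $j\delta>\Gamma-1$, so $L\in U(j\delta)$. Hence, $D=\{\Gamma\}$ and $\alpha$ is lossless.
\end{proof}

\begin{rem}
Our lower bounds do not depend on the convention that the source saturates its edges. Suppose that Player~0 may send less. Give $s$ to Player~1 and place a new source before it, with a single edge of capacity $c(s)+1$. In $G_\S$, add an edge of capacity $1$ from $s$ to $t$, and raise the threshold by $1$. In $\widehat G$, add such an edge from $s$ to $\col$, and raise the capacity of $\zug{\col,\dump}$ by $1$. If Player~0 sends everything, the game is as before. If it withholds at most one unit, Player~1 can take the deficit from the new edge alone, so nothing is gained. If it withholds more, then it misses the threshold in $G_\S$ by more than $1$, and guarantees only $0$ in $\widehat G$.

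The dead end $\dump$ can be avoided too. Multiply all capacities in $\widehat G$ by $M$, and add an edge of capacity $1$ from $\dump$ to $t$. The value is then either at least $M$ or at most $1$.
\end{rem}

\section{Solving Non-Integral Flow Games}\label{solving}

An \emph{existential second-order sentence} (ESO sentence, for short) has the form $\exists R_1\cdots\exists R_m\,\psi$, where the $R_i$ range over all relations or functions of given arities, and $\psi$ is first order. Unless stated otherwise, it is interpreted in the ordered field of real numbers. An ESO sentence can refer to $\N$, which is the only set $N\subseteq[0,\infty)$ such that $N\cap[0,1)=\{0\}$ and, for all $x\geq 0$, we have $x\in N$ iff $x+1\in N$. Real numbers then code sets of natural numbers. Accordingly, the set of true ESO sentences is complete for $\Sigma^2_1$, the existential level of third-order arithmetic. The reader may take this as the definition: a problem is in $\Sigma^2_1$ if it is many-one reducible to this set. The class contains all levels of the arithmetical and analytical hierarchies, so a $\Sigma^2_1$-hard problem belongs to none of them.

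We need two lemmas in order to get from ESO sentences to specifications. The first brings a sentence to a form with one variable, unary functions, and no strict inequalities. \emph{Terms} are generated from a single variable $x$ by applying unary function symbols and affine maps $[0,1]^k\rightarrow[0,1]$ with rational coefficients, for $k\geq 0$. A \emph{functional system} is a positive formula $\theta$ with terms in place of variables. A \emph{solution} interprets the symbols by functions from $[0,1]$ to $[0,1]$ so that $\theta$ holds for all $x\in[0,1]$.

\begin{lem}\label{normal}
Given an ESO sentence $\varphi$, we can construct a functional system that has a solution iff $\varphi$ is true.
\end{lem}

\begin{proof}
We proceed in four steps, each of which preserves the truth value.

\medskip\noindent{\bf Keeping only the order.}
The interval $(0,1)$, with its usual order, can be made into an ordered field. Every such field is Dedekind complete, and hence isomorphic to $\R$. So, $\varphi$ is true iff there are operations that make $(0,1)$ an ordered field in which $\varphi$ holds. This is an ESO sentence over $\zug{[0,1],<,0,1}$. Replace each atom $R(\bar\tau)$ of a quantified relation $R$ by $0<g_R(\bar\tau)$, for a new function symbol $g_R$. Then Skolemize, replace each quantified constant by a new unary function applied to $0$, and express equality by means of $<$. We obtain a sentence
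\[
\exists g_1\cdots\exists g_m\,\forall x_1\cdots\forall x_k\ \psi
\]
over $[0,1]$, in which $\psi$ is a Boolean combination of atoms $\tau<\tau'$. We may assume that $k\geq 2$.

\medskip\noindent{\bf Making the functions unary.}
Add unary symbols $h_1,h_2,\pi_1,\pi_2$, let $\zug{a,b}$ stand for $(h_1(a)+h_2(b))/2$, and add the conjuncts
\[
\pi_1(\zug{x_1,x_2})=x_1\qquad\mbox{and}\qquad\pi_2(\zug{x_1,x_2})=x_2.
\]
They can be satisfied. Fix a binary expansion $a=\sum_{j\geq 1}a_j2^{-j}$ for each $a\in[0,1]$, and let $h_1(a)=\sum_j a_j8^{-j}$ and $h_2(a)=2h_1(a)$. The number $h_1(a)+h_2(b)$ has the octal digits $a_j+2b_j\leq 3$, and so determines $a$ and $b$. Conversely, the conjuncts force $\zug{\cdot,\cdot}$ to be injective. Hence, for each symbol $g$ of arity $r\geq 2$, we may replace $g(\tau_1,\ldots,\tau_r)$ by $g'(\zug{\tau_1,\zug{\tau_2,\ldots\zug{\tau_{r-1},\tau_r}\ldots}})$, for a new unary symbol $g'$.

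\medskip\noindent{\bf Removing strict inequalities.}
Add a symbol $\sigma$ and the conjuncts
\[
\sigma\Bigl(\frac{x_1}{2}\Bigr)=0,\qquad
\sigma\Bigl(\frac{3+x_1}{4}\Bigr)=1,\qquad
\sigma\Bigl(\frac{2+x_1}{4}\Bigr)=\sigma\Bigl(\frac{1+x_1}{2}\Bigr).
\]
They state that $\sigma$ is $0$ on $[0,\frac12]$, is $1$ on $[\frac34,1]$, and satisfies $\sigma(\frac12+\frac d2)=\sigma(\frac12+d)$ for $0\leq d\leq\frac12$. Repeated doubling takes every $0<d<\frac14$ into $[\frac14,\frac12]$. Thus, the only solution is the indicator function of $(\frac12,1]$. Push the negations in $\psi$ down to the atoms. Replace $\neg(\tau<\tau')$ by $\tau'\leq\tau$, and replace the remaining atoms $\tau<\tau'$ by $\sigma((1+\tau'-\tau)/2)=1$. The formula is now positive.

\medskip\noindent{\bf Merging the variables.}
For $b\in\{0,1\}^k$, let $n_b$ be the number whose binary digits are $b$, and let $\iota_b(x)=(2n_b+x)/2^{k+1}$. The intervals $\iota_b([0,1])$ are pairwise disjoint subsets of $[0,1]$. Add symbols $\rho_1,\ldots,\rho_k$, replace every $x_i$ by $\rho_i(x)$, and add, for all $i$ and $b$, the conjunct
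\begin{equation}\label{curve}
\rho_i(\iota_b(x))=\frac{b_i+\rho_i(x)}{2}.
\end{equation}
It suffices to show that~\eqref{curve} has a solution $\rho=(\rho_1,\ldots,\rho_k)$, and that every solution maps $[0,1]$ onto $[0,1]^k$.

Consider the operator that takes $\rho:[0,1]\rightarrow[0,1]^k$ to the function whose value at $\iota_b(x)$ is $(b+\rho(x))/2$, and whose value outside the intervals $\iota_b([0,1])$ is $0$. It is a contraction in the supremum metric on the set of all such functions. Its fixed point satisfies~\eqref{curve}.

Now let $\rho$ be any solution, and let $a\in[0,1]^k$. Write $a=\sum_{j\geq 1}2^{-j}b^j$, with $b^j\in\{0,1\}^k$. For $j\geq 0$, let $\xi_j=\sum_{l\geq 1}2n_{b^{j+l}}2^{-(k+1)l}$. Then $\xi_j\in[0,1]$ and $\xi_{j}=\iota_{b^{j+1}}(\xi_{j+1})$. By~\eqref{curve}, we have $\rho(\xi_0)=\sum_{l=1}^j2^{-l}b^l+2^{-j}\rho(\xi_j)$ for all $j$. As $\rho$ is bounded, $\rho(\xi_0)=a$.
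\end{proof}

A functional system may apply a function at many points, whereas an agent is evaluated only once. The second lemma overcomes this. One agent reports the values of all the terms, and another confirms one of the reported values without knowing where it came from.

\begin{lem}\label{three}
Given a functional system $\theta$, we can construct a specification with three agents that is realizable iff $\theta$ has a solution.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_m$ be the symbols in $\theta$. Let $\tau_1,\ldots,\tau_r$ be the subterms that start with a function symbol, say $\tau_j=g_{i_j}(\tau'_j)$. We may assume that $r\geq 1$. Agent~1 is free and has outputs $z_2$ and $z_3$. Agent~2 is fed by $z_2$ and has outputs $y_1,\ldots,y_r$. Agent~3 is fed by $z_3$ and has outputs $o_1,\ldots,o_m$.

For a subterm $\tau$, let $[\tau]$ be obtained by replacing each outermost occurrence of a term $\tau_j$ by $y_j$, and then $x$ by $x_2$. It is an affine expression in $x_2,y_1,\ldots,y_r$. Define $[\theta]$ in the same way. Let $\clip(w)=\min\{1,\max\{0,w\}\}$. For $x_2\in[0,1]$ and an affine $w$, the condition $x_2=\clip(w)$ is expressed by the positive formula
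\[
x_2=w\ \vee\ (w\leq 0\wedge x_2=0)\ \vee\ (w\geq 1\wedge x_2=1).
\]
We define
\[
\Phi=[\theta]\wedge\bigwedge_{j=1}^{r}\Bigl(x_1\leq\frac{j-1}{r}\ \vee\ x_1\geq\frac jr\ \vee\ \Psi_j\Bigr),
\]
where
\[
\Psi_j=\bigl(x_2=\clip(3(rx_1-j+1)-1)\bigr)\wedge\bigl(x_3=[\tau'_j]\bigr)\wedge\bigl(o_{i_j}=y_j\bigr).
\]

Assume first that $\theta$ has a solution, and write $\tau(a)$ for the value of $\tau$ at $x=a$. On input $a$, Agent~2 outputs $\tau_1(a),\ldots,\tau_r(a)$, and Agent~3 outputs $g_1(a),\ldots,g_m(a)$. On an input $x_1\in(\frac{j-1}{r},\frac jr)$, Agent~1 computes $a=\clip(3(rx_1-j+1)-1)$, and outputs $z_2=a$ and $z_3=\tau'_j(a)$. On other inputs it outputs zeros. All runs satisfy $\Phi$.

For the other direction, consider an implementation that realizes the specification. Define $g_i(a)$ as the output $o_i$ of Agent~3 on input $a$. Fix $a\in[0,1]$, and let $\eta=(\eta_1,\ldots,\eta_r)$ be the output of Agent~2 on input $a$. For each $j$, consider the run with $x_1=(j-1+\frac{1+a}{3})/r$. This input is in $(\frac{j-1}{r},\frac jr)$, so $\Psi_j$ holds. Hence, $x_2=a$, the output of Agent~2 is $\eta$, and
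\[
\eta_j=g_{i_j}\bigl([\tau'_j](a,\eta)\bigr).
\]
As this holds for all $j$, an induction on terms shows that $[\tau](a,\eta)=\tau(a)$ for every subterm $\tau$. These runs also satisfy $[\theta]$, and so $\theta$ holds at $a$.
\end{proof}

\begin{thm}\label{main}
The value problem and the strategy problem for non-integral flow games are $\Sigma^2_1$-complete. Specifically, given an ESO sentence $\varphi$, we can construct a game $G_\varphi$ with $|V_0|=5$ such that if $\varphi$ is true, then $\val(G_\varphi)=1$ and some strategy guarantees $1$, and if $\varphi$ is false, then $\val(G_\varphi)=0$. The strategy problem is $\Sigma^2_1$-hard already for $|V_0|=3$.
\end{thm}

\begin{proof}
We start with the upper bound. A strategy is a finite tuple of real functions, one for each edge that leaves $V_0$, and a flow is a tuple of $|E|$ reals. Thus, a first-order formula can state that the functions form a strategy $\alpha$ and that all $\alpha$-flows satisfy $f(t)\geq\gamma$. Quantifying the functions existentially gives an ESO sentence for the strategy problem. For the value problem, give each function an additional argument $\varepsilon$, and state that for all $\varepsilon>0$, the resulting strategy guarantees $\gamma-\varepsilon$. By the axiom of choice, this sentence is true iff $\val(G)\geq\gamma$.

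For the lower bound, Lemmas~\ref{normal} and~\ref{three} give a specification $\S$ with three agents that is realizable iff $\varphi$ is true. By Theorem~\ref{compile}, the game $G_\S$ has three vertices of Player~0, and has a lossless strategy iff $\varphi$ is true. It is forgiving and its supply is at least $4$, so we obtain $G_\varphi$ by applying Theorem~\ref{amplify} to it.
\end{proof}

Multiplying all the capacities by a constant multiplies the value by the same constant. Hence the following.

\begin{cor}\label{approx}
No algorithm approximates the value of a non-integral flow game within any multiplicative factor, or within any constant additive error.
\end{cor}

\begin{cor}\label{ch}
We can construct a flow game whose value is $1$ if the continuum hypothesis holds, and is $0$ otherwise. If ZFC is consistent, then it does not determine the value of this game.
\end{cor}

\begin{proof}
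We use a characterization that goes back to Sierpi\'nski~\cite{Sie34}. The continuum hypothesis is equivalent to the ESO sentence
\[
\exists g\ \forall x\,\forall y\ \exists n\in\N\ \bigl(g(x,n)=y\ \vee\ g(y,n)=x\bigr).
\]
Indeed, if $|\R|=\aleph_1$, then we can well-order $\R$ with order type $\omega_1$, and let $g(x,\cdot)$ enumerate $x$ and its predecessors. If $|\R|>\aleph_1$, then given $g$, take $A\subseteq\R$ of size $\aleph_1$, a real $y\notin g(A\times\N)$, and an element $x\in A\setminus g(\{y\}\times\N)$. The pair $x,y$ violates the requirement. Now apply Theorem~\ref{main}, whose proof is in ZFC. By the theorems of G\"odel and Cohen, if ZFC is consistent then it neither proves nor refutes the continuum hypothesis~\cite{Jec03}.
\end{proof}

\section{Restricted Strategies}\label{restricted}

The strategies in Section~\ref{solving} are built from Skolem functions, and nothing requires them to be measurable, let alone finitely described. It is natural to hope that the problem becomes decidable for strategies that a router could execute. In this section we show that it does not.

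We use deterministic two-counter machines, started with both counters at $0$. The states are $0,\ldots,N$, and two of them, $\mathit{acc}$ and $\mathit{rej}$, are halting. Every other state either increments a counter and moves to a given state, or tests a counter, decrements it if it is positive, and moves to a state that depends on the test. These machines simulate Turing machines~\cite{Min67}. Hence, no decidable set contains all the machines that reach $\mathit{acc}$ and none of those that reach $\mathit{rej}$~\cite{Rog67}.

\begin{thm}\label{machine}
Given a two-counter machine $M$, we can construct a forgiving game $G_M$ with $|V_0|=2$ and supply at least $4$, such that the following hold. If $M$ accepts, then Player~0 has a lossless strategy that is continuous and simple. If $M$ rejects, then $\val(G_M)<c(s)$.
\end{thm}

\begin{proof}
We describe a specification $\S$ with two free agents, and take $G_M=G_\S$. The output of an agent is a tuple $y=(p,\kappa,a,b,g)$. Its components stand for a time, a state, two counters, and a flag. If after $n$ steps $M$ is in state $i$ with counter values $n_1$ and $n_2$, then we let
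\[
\code_n=(2^{-n},\ i/N,\ 2^{-n_1},\ 2^{-n_2},\ 1).
\]
Let $\Next(y,y')$ be the positive formula
\[
p'=p/2\ \wedge\ g'=1\ \wedge\bigvee_{i\notin\{\mathit{acc},\mathit{rej}\}}(\kappa=i/N\wedge I_i).
\]
If state $i$ increments the first counter and moves to $j$, then $I_i$ is $\kappa'=j/N\wedge a'=a/2\wedge b'=b$. If it tests the first counter, moving to $j$ on zero and to $j'$ otherwise, then $I_i$ is
\[
b'=b\wedge\bigl((a=1\wedge a'=a\wedge\kappa'=j/N)\ \vee\ (a\leq 1/2\wedge a'=2a\wedge\kappa'=j'/N)\bigr).
\]
The second counter is handled symmetrically. Note that $\Next$ does not read the flag of $y$. Also, $\Next(\code_n,y')$ holds iff $M$ makes an $(n+1)$-th step and $y'=\code_{n+1}$.

Let $y^1$ and $y^2$ be the outputs of the agents. The formula $\Phi$ is the conjunction, for $(i,j)\in\{(1,2),(2,1)\}$, of
\begin{gather}
x_i\leq 3/4\ \vee\ y^i=\code_0,\label{init}\\
g^i=0\ \vee\ \kappa^i=\mathit{acc}/N\ \vee\ x_j\leq 3p^i/8\ \vee\ x_j\geq p^i/2\ \vee\ \Next(y^i,y^j).\label{step}
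\end{gather}

Assume that $M$ accepts after $T$ steps. Both agents use the following function $F$. For $0\leq n\leq T$, it equals $\code_n$ on $J_n=[\frac34\cdot 2^{-n},2^{-n}]$, and it equals $\code_T$ to the left of $J_T$. For $n<T$, we cut the gap between $J_{n+1}$ and $J_n$ into three equal parts. On the first, the flag decreases linearly to $0$ and the other components keep their values. On the second, the flag is $0$ and the other components move linearly to their values in $\code_n$. On the third, the flag increases linearly to $1$. The function $F$ is continuous and simple, and~\eqref{init} holds. For~\eqref{step}, suppose that $g^i\neq 0$. Then the other components of $y^i$ are those of $\code_n$, for some $n\leq T$. If $n=T$, then $\kappa^i=\mathit{acc}/N$. If $n<T$ and $3p^i/8<x_j<p^i/2$, then $x_j\in J_{n+1}$, so $y^j=\code_{n+1}$ and $\Next(y^i,y^j)$ holds. Thus, $\S$ is realized, and we are done by Theorem~\ref{compile}(2).

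Assume now that $M$ rejects after $T$ steps, and suppose that some implementation realizes $\S$. Let $\xi_n=\frac78\cdot 2^{-n}$. We claim that for all $n\leq T$, both agents output $\code_n$ on input $\xi_n$. For $n=0$, this follows from~\eqref{init}. Given the claim for some $n\leq T$, consider the run with $x_i=\xi_n$ and $x_j=\xi_{n+1}$. The first four disjuncts of~\eqref{step} fail, and so $\Next(\code_n,y^j)$ holds. For $n<T$, this proves the claim for $n+1$. For $n=T$, it is a contradiction. Hence, $\S$ is not realizable, and by Theorem~\ref{compile}(1) and (3), we have $\val(G_M)<c(s)$.
\end{proof}

\begin{cor}\label{classes}
Let Player~0 be restricted to a class $\mathcal C$ of strategies.
\begin{enumerate}
\item If $\mathcal C$ contains all continuous simple strategies, then the value problem and the strategy problem are undecidable, already for $|V_0|=2$.
\item If $\mathcal C$ contains all simple strategies, then no algorithm distinguishes games of value $1$ from games of value $0$, already for $|V_0|=4$.
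\end{enumerate}
\end{cor}

\begin{proof}
An algorithm for either problem in (1), applied to $G_M$ with the threshold $c(s)$, would separate the accepting machines from the rejecting ones. For (2), apply Theorem~\ref{amplify} to $G_M$. If $M$ accepts, then a simple strategy guarantees $1$. If $M$ rejects, then no strategy guarantees more than $0$.
\end{proof}

In particular, both parts apply to the Borel strategies and to the unrestricted ones, and the first part applies also to the continuous strategies and to the Lipschitz ones.

\section{A Decidable Fragment}\label{decidable}

The lower bounds use policies that have to be coordinated although they see different amounts of flow. With a single policy, the response to each amount can be chosen separately.

\begin{thm}\label{one}
For games with $|V_0|\leq 1$, the value is rational and computable, and the value problem and the strategy problem are decidable.
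\end{thm}

\begin{proof}
By adding an isolated vertex if needed, assume that $V_0=\{u\}$. Some strategy guarantees $\gamma$ iff for every $x\geq 0$ there is a split $y$ of $x$ at $u$, such that every flow $f$ that has $f(u)=x$ and agrees with $y$ on $E_u$ satisfies $f(t)\geq\gamma$. This is a first-order formula over $\zug{\R,+,<}$ with rational constants, whose only free variable is $\gamma$. This theory has effective quantifier elimination~\cite{FR75}. So, we can compute the set of thresholds that Player~0 can guarantee, as a finite union of intervals with rational or infinite endpoints. The set contains $0$ and is bounded from above by $c(s)$, and its supremum is $\val(G)$.
\end{proof}

\section{Discussion}

Allowing flow to be divided takes acyclic flow games from the second level of the polynomial hierarchy to third-order arithmetic. Neither approximation nor a restriction to piecewise-affine policies restores decidability. Several questions remain.

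The first concerns the number of vertices of Player~0. For decidability, the border lies between one and two. We prove $\Sigma^2_1$-hardness of the strategy problem with three vertices, and inapproximability with four. We do not know the exact degree of the problems with two vertices, or whether the value can be approximated with two or three.

The second concerns the structure of the network. Our games connect the ports to many tests, and the clause tests contain long paths. It would be interesting to know whether the value is computable in series-parallel networks, or more generally in networks of bounded treewidth.

Finally, the proof of Theorem~\ref{amplify} relies on policies that measure their incoming flow exactly and react to it discontinuously. Corollary~\ref{classes} shows that continuity does not help with exact thresholds. It leaves open whether the value can be approximated when policies must be continuous, or when they see their incoming flow only up to a small error.

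\end{document}
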